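# Equidistribution of the prime coefficients of modular forms modulo p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let δ(f) be the density of primes ℓ for which the coefficient a_ℓ(f) of a modular form f modulo p is nonzero. For odd p, Bellaïche bounded δ(f) below uniformly, outside a space of "special" forms. We prove a uniform bound for every p, including 2, outside a smaller space which is essentially optimal. We then prove that the coefficients become equidistributed, which gives the sharp asymptotic constant in level one. For p = 2 and level one, we prove Bellaïche's predicted value 1/8 in three of the four classes modulo 8. In the fourth it holds asymptotically but not exactly: δ(Δ⁴⁹) = 17/128.

## 1. Introduction

Fix a prime p, a level N ≥ 1 and a weight k ∈ ℤ/(p−1)ℤ, with k even if p is odd. Take the span of the reductions modulo p of the forms on Γ₀(N) with integer coefficients and weight congruent to k. Let 𝓕 be the space obtained by deleting from these series the terms a_n qⁿ with (n, Np) > 1. The deletion does not change δ, and 𝓕 contains the space 𝓕_k(N, 𝔽_p) of [B1].

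### Previous results

Bellaïche [B1, Theorem II] proved the following for **odd** p. There are a subspace 𝓕_spe of infinite codimension and an explicit constant c₀ > 0 such that δ(f) ≥ c₀ outside 𝓕_spe. One can take c₀ = (p−1)/(pn), where n is the product of the orders of the images of the residual Galois representations.

For several types of residual image he related 𝓕_spe to the cyclotomic and K-abelian forms. He left its size open when the projective image is ℤ/2 or (ℤ/2)².

For p = 2 and N = 1, he suggested on numerical evidence that δ(Δⁿ) = 1/8 for all odd n > 1 other than 2^r + 1 and (2^{2r+1} + 1)/3 [B1, §1.2.2]. The abelian and dihedral forms in this case are studied in [NS2] and [B2]. Charlton, Mauth and Medvedovsky [CMM] give upper bounds for densities and compute densities of dihedral forms. The big-image results of [B1] were refined, still for odd p, in [CLM].

I know of no earlier uniform lower bound for p = 2, and no earlier result like Theorem B below for any p.

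### New results

Let G be the Galois group of the maximal extension of ℚ unramified outside Np∞, with Haar probability measure μ. For an open subgroup H, let H^der be its closed commutator subgroup and H² the closed subgroup generated by its squares. Each f ∈ 𝓕 determines a locally constant class function φ_f : G → 𝔽_p with φ_f(Frob_ℓ) = a_ℓ(f). By Chebotarev's theorem, δ(f) = μ(φ_f ≠ 0).

Let 𝓕_H be the space of f for which φ_f is invariant under translation by H^der. Then 𝓕_G consists of the *cyclotomic* forms. If L ⊂ G has index 2 and fixed field K, then 𝓕_L consists of the *K-abelian* forms.

Call f **exceptional** if φ_f is invariant under

$$\mathcal N=\bigcap_{[G:L]\le 2}L^{\rm der}.$$

This means that a_ℓ(f) is determined by Frobenius in a compositum of abelian extensions of quadratic subfields of the extension defining G. The exceptional forms make up a Hecke-stable space 𝓔, and

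$$\sum_{[G:L]\le2}\mathcal F_L\subset\mathcal E\subset\mathcal F_{G^2}.$$

**Theorem A.** *Let p be any prime.*

1. *There is c₀ = c₀(N, p) > 0 such that δ(f) ≥ c₀ for all f ∈ 𝓕 ∖ 𝓔.*
2. *The span of the cyclotomic and K-abelian forms has finite codimension in 𝓔, and 𝓔 has infinite codimension in 𝓕.*
3. *Every infinite-dimensional Hecke-stable subspace of 𝓔 contains forms of arbitrarily small positive density.*

By taking coordinates, part 1 holds with the same constant over every finite extension of 𝔽_p.

Call a coset C of G² a *square class*. It prescribes the values of all quadratic characters unramified outside Np∞. Let f_C be the part of f supported on the exponents in the class C. We say that a sequence of forms *tends to infinity modulo 𝓔* if each coset of the exceptional forms contains only finitely many of its terms.

**Theorem B.** *Let p be any prime and C a square class. Let f_n ∈ 𝓕 be such that (f_n)_C tends to infinity modulo 𝓔. For every Frobenian set 𝒫 of primes of class C with positive density, and every a ∈ 𝔽_p,*

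$$\lim_{n\to\infty}\frac{\operatorname{dens}\{\ell\in\mathcal P: a_\ell(f_n)=a\}}{\operatorname{dens}\mathcal P}=\frac1p .$$

**Corollary.** *For every ε > 0, the forms with δ(f) < (1 − 1/p)/[G : G²] − ε lie in finitely many cosets of 𝓔. For N = 1 the constant (1 − 1/p)/[G : G²] is best possible. It equals (p−1)/(2p) for odd p and 1/8 for p = 2.*

When p = 2 and N = 1, we have 𝓕 = 𝓕₁ ⊕ 𝓕₃ ⊕ 𝓕₅ ⊕ 𝓕₇, where 𝓕_i has basis the Δⁿ with n ≡ i mod 8.

**Theorem C.** *Let p = 2 and N = 1.*

1. *If f ∈ 𝓕_i ∖ 𝓔 with i ∈ {3, 5, 7}, then δ(f) = 1/8.*
2. *If f ∈ 𝓕₁ ∖ 𝓔, then |δ(f) − 1/8| ≤ 1/64. Thus Theorem A holds with c₀ = 7/64.*
3. *δ(Δ⁴⁹) = 17/128. In particular, the pattern suggested in [B1] fails.*
4. *Only O(√X) odd n ≤ X have Δⁿ ∈ 𝓔. For each ε > 0, only O_ε(√X) odd n ≤ X have |δ(Δⁿ) − 1/8| > ε.*

The constant in Theorem A is not made explicit in general, and Theorem B gives no rate of convergence.

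### Comparison with Bellaïche's special forms

For odd p, the special forms of [B1] are those orthogonal to certain traces tr(gL₂). Here L₂ is topologically spanned by ring commutators of elements of a pro-p group, and that group lies in the image of G². So every exceptional form in his space is special.

The converse fails by an infinite amount. For p = 3 and N = 1, his traces all come from the class of complex conjugation. Hence every form supported on n ≡ 1 mod 3 is special. These forms span an infinite-dimensional space modulo 𝓔. Indeed, the Hecke algebra is a domain [BK], so T₂ maps them onto the forms supported on n ≡ 2 mod 3, and 𝓔 has infinite codimension.

The idea of varying φ_f along a derived subgroup is Bellaïche's. The principle that commutators form a module over a ring of traces comes from Pink [P]. The ring A₀ below is the adjoint trace ring of [CLM]. We do not use Pink's Lie correspondence, which requires p > 2, or any classification of residual images.

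## 2. Preliminaries

Let A be the completed algebra generated by the operators T_ℓ, ℓ ∤ Np, on 𝓕. Let 𝔪 be its Jacobson radical. We use the following standard facts; see [B1, §10].

**(F1)** A is a complete noetherian semilocal 𝔽_p-algebra with finite residue fields [J], [Ch]. The map f ↦ l_f, where l_f(T) = a₁(Tf), identifies 𝓕 with the continuous dual of A.

**(F2)** Let d : G → 𝔽_p^× be the (k−1)-st power of the cyclotomic character. There is a continuous class function t : G → A with t(Frob_ℓ) = T_ℓ, t(1) = 2 and

$$t(g)t(h)=t(gh)+d(h)t(gh^{-1}).$$

Modulo any prime of A, the pair (t, d) is the trace and determinant of a semisimple two-dimensional representation over an algebraically closed field [Ch, Theorem 2.12].

**(F3)** A has Krull dimension at least 2. For N = 1 this is proved in [NS2] and [BK]. The level-one algebra is a quotient of A, because by Chebotarev it is topologically generated by the T_ℓ with ℓ ∤ Np.

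By Hermite's theorem, each open subgroup of G has finitely many open subgroups of any given index.

Extend t linearly to A[G] and put

$$R=A[G]/\{x: t(xy)=0\text{ for all }y\}.$$

We use the same letter for an element of G and its image in R, and write [x, y] = xy − yx. By (F2),

$$g+d(g)g^{-1}=t(g)\quad\text{in }R. \tag{1}$$

Hence x ↦ x̄ = t(x) − x is an A-linear anti-involution of R. Expanding t(xy) = xy + ȳx̄ gives

$$xy+yx=t(x)y+t(y)x+t(xy)-t(x)t(y). \tag{2}$$

If h ∈ G and d(h) = 1, then (1) gives

$$hxh^{-1}-h^{-1}xh=t(h)[h,x]=[h^2,x]. \tag{3}$$

Let H₀ be the group of g ∈ G² such that d(g) = 1 and t(gy) ≡ t(y) mod 𝔪 for all y. It is open and normal in G. Let A₀ be the closed subring of A generated by the elements t(g)².

**Lemma 1.** *R is a finite A-module, the map G → R is continuous, and the image of H₀ is pro-p. The ring A₀ is noetherian and A is finite over A₀.*

*Proof.* For g ∈ H₀ we have (g−1)² = (t(g)−2)g ∈ 𝔪R. So g^{p^j} − 1 lies in arbitrarily high powers of 𝔪R as j grows. Thus H₀, modulo the kernel of G → R^×, is pro-p. It is finitely generated by Hermite's theorem. Hence G modulo that kernel has topological generators g₁, …, g_s.

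By (1) and (2), the A-span R′ of the products g_{i₁}⋯g_{i_m} with i₁ < ⋯ < i_m is a subalgebra containing all g_i^{±1}. Embed R in the continuous functions G → A, with the uniform topology, by x ↦ t(x·). Then R′ is compact and g ↦ t(g·) is continuous. So R′ = R, and G → R is continuous.

Finitely many traces t₁, …, t_m generate the finite ring A/𝔪², and hence generate A topologically. Their squarefree products span A over A₀. By the Eakin–Nagata theorem, A₀ is noetherian. ∎

Let V be the continuous 𝔽_p-dual of R. It is a countable artinian A-module. The submodule V[𝔪^j] killed by 𝔪^j is finite for each j. We make V an R-bimodule by (xλy)(r) = λ(yrx).

By (1), G spans R topologically over 𝔽_p. We may therefore regard elements of V as locally constant functions on G. In particular φ_f = l_f ∘ t lies in V. It commutes with R, so its annihilator is a two-sided ideal.

For an open subgroup H, let J_H be the two-sided ideal of R generated by the [x, y] with x, y ∈ H. Put I_H = t(J_H), an ideal of A. Then

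$$f\in\mathcal F_H\iff J_H\varphi_f=0\iff I_Hf=0 .$$

### Regular elements

Let 𝔮 be a nonmaximal prime of A, and let ρ be the corresponding representation from (F2). Call g ∈ G *regular* at 𝔮 if t(g) mod 𝔮 is transcendental over 𝔽_p. Since d has finite order, the eigenvalues of a regular element and their ratio are not roots of unity. All nonzero powers of a regular element are regular.

The elements of A/𝔮 algebraic over 𝔽_p form a finite field. The ring A/𝔮 is infinite and topologically generated by traces. So regular elements exist, and every open subgroup contains one.

**Lemma 2.** *There is an open subgroup L_𝔮 of index at most 2 in which the regular elements are dense, and outside which t takes values in 𝔮.*

*Proof.* If the regular elements are dense in G, take L_𝔮 = G. Otherwise some coset gH of an open normal subgroup contains none. Choose a regular h ∈ H and a basis in which ρ(h) = diag(u, v).

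Let g′ ∈ gH have diagonal entries a and b. The sequence tr ρ(g′h^j) = au^j + bv^j takes finitely many values, so some pair of consecutive values repeats. This gives a(u^i − u^j) = b(v^i − v^j) = 0 for some i ≠ j, so a = b = 0. Thus ρ(gH) is antidiagonal and ρ(H) is diagonal.

As H is normal, G permutes the two axes. Let L_𝔮 be the subgroup preserving each axis. The trace of ρ vanishes outside it. If a coset inside L_𝔮 of a smaller open normal subgroup had no regular element, the same argument with a power of h would show it to be antidiagonal. That is impossible. ∎

**Lemma 3.** *For every open H ⊂ G², the space Σ_{[G:L]≤2} 𝓕_L has finite codimension in 𝓕_H. Hence so does 𝓔.*

*Proof.* Fix a nonmaximal prime 𝔮. Let g be regular, with eigenvalues u and v, and choose m ≥ 1 with g^m ∈ H. By (1), g^m = Pg + P′ with P, P′ ∈ A and

$$P\equiv (u^m-v^m)/(u-v)\not\equiv0\pmod{\mathfrak q}.$$

So g lies in the A_𝔮-span of H.

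Every coset of H in L_𝔮 contains a regular element. Therefore H and L_𝔮 span the same A_𝔮-algebra, and I_H and I_{L_𝔮} agree at 𝔮. It follows that (⋂_L I_L)/I_H is supported at maximal ideals, so it is finite. Its dual is 𝓕_H / Σ_L 𝓕_L. ∎

## 3. Proof of Theorem A

The main point is that central commutators are killed by a bounded power of 𝔪.

**Lemma 4.** *Let H ⊂ H₀ be open. There is an integer e = e(H) with the following property. Let S be a finite quotient algebra of R, and let y ∈ H. Suppose that, in S, each commutator z_w = ywy⁻¹w⁻¹ with w ∈ H commutes with H and satisfies z_w^p = 1. Then*

$$\mathfrak m^e(z_w-1)=0\ \text{ in }S\quad\text{for all }w\in H.$$

*Moreover, if the image of H in S is nonabelian, such a y exists with some z_w ≠ 1.*

*Proof.* The map w ↦ z_w is a homomorphism to an elementary abelian p-group. So it is constant on the cosets of the open subgroup Φ generated by H^der and the p-th powers in H.

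Let X be such a coset, and z the value on it. For w ∈ X, the element w + w⁻¹ = t(w) is central. Conjugating it by y gives zw + z⁻¹w⁻¹ = w + w⁻¹, that is,

$$(z-1)w^2=(z-1)z^{-1}.$$

Hence (z−1)w^{2p} = z − 1. By (1), the element t(w^{2p}) − 2 kills z − 1.

Since X is an open subset of G², it contains a regular element at every nonmaximal prime, by Lemma 2. So the ideal generated by the t(w^{2p}) − 2, for w ∈ X, lies in no nonmaximal prime. It therefore contains a power of 𝔪. There are finitely many cosets X, and these ideals do not depend on S or y. This gives e.

For the last statement, the image of H is a finite p-group. If it is nonabelian, take y to represent a central element of order p in its quotient by its centre. ∎

**Proof of part 1.** For every z ∈ G, the function (z−1)φ_f is a difference of two translates of φ_f. So

$$\delta(f)\ge\tfrac12\,\mu\big((z-1)\varphi_f\ne0\big).$$

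It suffices to choose z, for each f ∉ 𝓔, so that (z−1)φ_f lies in a fixed finite set of nonzero elements of V.

If f ∉ 𝓕_{H₀}, apply Lemma 4 to H₀ and S = R/Ann(φ_f). It gives z with 0 ≠ (z−1)φ_f ∈ V[𝔪^e], and V[𝔪^e] is finite.

The remaining forms lie in finitely many nonzero classes of 𝓕_{H₀}/𝓔, by Lemma 3. For each class choose z ∈ 𝒩 with (z−1)φ_f ≠ 0. This function depends only on the class. ∎

**Lemma 5.** *Let 𝔮 ⊃ I_{G²} be a nonmaximal prime. There exist a finite field 𝔽, a finite ring extension A/𝔮 ⊂ 𝔽[[X]], a subgroup L of index at most 2, characters χ₀, χ₀′ : L → 𝔽^× and a continuous surjective homomorphism ν : L → ℤ_p with the following property. Modulo 𝔮, the function t vanishes outside L, and*

$$t(g)=\chi_0(g)(1+X)^{\nu(g)}+\chi_0'(g)(1+X)^{-\nu(g)}\qquad(g\in L).$$

*Proof.* The span of ρ(G) is either the full matrix algebra or the diagonal algebra. Its trace form is nondegenerate. So ρ extends to R and kills J_{G²}.

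Thus ρ(G²) is abelian. It contains a regular element, so we may take it to be diagonal. Let L be the subgroup preserving each axis, and write ρ|_L = χ ⊕ dχ⁻¹.

The domain D = (A/𝔮)[χ(L)] is a quotient of the A-span of L in R. So D is finite over A/𝔮, it is complete and local, and χ is continuous. Let 𝔽 be its coefficient field. Write χ = χ₀χ₁, with χ₀ valued in 𝔽^× and χ₁ valued in the principal units. The group χ₁(L) is nontrivial, torsion-free and pro-p.

If L = G, then χ₁(L) ≅ ℤ_p by the Kronecker–Weber theorem. Otherwise, conjugation by G ∖ L inverts χ₁. By class field theory a quadratic field has at most two independent ℤ_p-extensions, and conjugation acts trivially on the cyclotomic one. So again χ₁(L) ≅ ℤ_p.

Write χ₁ = (1+X)^ν. The infinite ring D is topologically generated by 𝔽 and X, so D = 𝔽[[X]]. ∎

**Proof of part 2.** The first assertion is in Lemma 3. By Lemma 5, dim A/I_{G²} ≤ 1. By (F3), I_{G²} is therefore infinite. So 𝓕_{G²}, which contains 𝓔, has infinite codimension. ∎

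**Proof of part 3.** By duality, such a subspace contains all forms killed by some nonmaximal prime 𝔮 ⊃ I_{G²}. Apply Lemma 5 and choose g₀ with ν(g₀) = 1.

For p^r > 2, the ring 𝔽[[X]]/(X^{p^r}) has basis (1+X)^j, j ∈ ℤ/p^r. Take the coefficient of 1+X in this basis, followed by an 𝔽_p-linear form on 𝔽 which is nonzero at χ₀(g₀). This defines l_f for a form f killed by 𝔮.

We have φ_f(g₀) ≠ 0, and φ_f is supported on the g ∈ L with ν(g) ≡ ±1 mod p^r. So 0 < δ(f) ≤ 2p^{−r}. ∎

## 4. Two lemmas for equidistribution

**Lemma 6.** *For h ∈ G and x, y ∈ R,*

$$\Big(\frac{t(h)^2}{d(h)}-1\Big)[x,y]=[hxh^{-1},y]+[x,hyh^{-1}]+[h^{-1}xh,\,h^{-1}yh].$$

*Proof.* Put σ(x) = hx − x h̄. By (2), σ(x) = t(hx) − t(x)h̄ lies in A[h]. So σ(x) and σ(y) commute. Using h + h̄ = t(h) and h h̄ = d(h), we find

$$\sigma(x)\sigma(y)=(t(h)^2-d(h))\,xy-hx\bar hy-xhy\bar h-\bar hxyh .$$

Subtract the same formula with x and y exchanged, and divide by d(h). ∎

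**Lemma 7.** *Let Z be a closed subset of positive measure of a square class C. Then the A₀-span of Z in R has finite index in the A₀-span of C.*

*Proof.* After translating, assume C = G². Its A₀-span B is a finite A₀-algebra. Let 𝔭 be a nonmaximal prime of A₀, with residue field κ, and put E = B ⊗_{A₀} κ. By Nakayama's lemma it suffices to show, for each such 𝔭, that Z spans E over κ.

*Step 1: every open subgroup H ⊂ G² spans E.* We may assume H is normal in G. Its span E′ is a subalgebra stable under the anti-involution. The elements of G² that map into E′ form an open subgroup G′. We must show that G′ contains every square.

Choose a prime 𝔮 of A above 𝔭. It is nonmaximal. Note that t(g²) = t(g)² − 2d(g) lies in A₀. So the argument of Lemma 3, applied to g² over A₀, shows that g² ∈ G′ for every regular g. By Lemma 2, G′ contains all squares of elements of L_𝔮, and hence all their commutators.

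Now let g ∉ L_𝔮, so that t(g)² ∈ 𝔭. Put

$$n_g=g^2+d(g)=t(g)g\in B.$$

Then n_g² = 0 in E, and we need n_g ∈ E′.

If p is odd, this follows from g⁴ = d(g)² − 2d(g)n_g in E, since g⁴ ∈ G′.

Let p = 2, so d = 1. Fix a regular h ∈ L_𝔮. We have n_g·hn_gh⁻¹ = t(g)²·ghgh⁻¹, which vanishes in E because ghgh⁻¹ ∈ G². So the commutator of g² and h has image 1 + n_g + hn_gh⁻¹, and this lies in E′. The same holds with h⁻¹ in place of h.

Add these two elements and use (3) and (2). We find that E′ contains the image of

$$X_g=t(h)^2n_g+s_g,\qquad s_g=t(g)t(h)t(gh).$$

The same calculation shows that the scalar s_g lies in B.

Since gh ∉ L_𝔮, the image of X_{gh} also lies in E′. Hence so does the image of

$$X_g\bar X_{gh}+X_{gh}\bar X_g=t(h)^4s_g+t(h)^2t(g)^2s_{gh}+t(h)^2t(gh)^2s_g .$$

The last two terms vanish in E, and t(h)² ∉ 𝔭. So s_g ∈ E′, and then n_g ∈ E′.

*Step 2: Z spans E.* For a subspace W ⊂ E, let Z_W be the set of g ∈ G² that map into W. It is closed, because A₀-submodules of B are closed. Choose W inside the span of Z, of minimal dimension subject to μ(Z_W) > 0.

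Translation is continuous in L¹. So for all h in some open subgroup H ⊂ G², the set Z_W ∩ hZ_W = Z_{W∩hW} has positive measure. By minimality, hW = W. Thus W contains the image of a coset Hg, and W = E by Step 1. ∎

## 5. Proof of Theorem B

The indicator function of the class C is a rational combination of Dirichlet characters of order at most 2. Their modulus m can be taken to have the same prime factors as Np. Twisting in characteristic zero shows that f_C is a form of level Nm². Passing to that level changes neither G nor the meaning of "exceptional". We may therefore assume that φ_n := φ_{f_n} is supported on C.

By Chebotarev's theorem, the Frobenius elements of 𝒫 are distributed in G according to a locally constant multiple of μ. So it suffices to prove, for each compact open U ⊂ C, that

$$\mu\{g\in U:\varphi_n(g)=a\}\longrightarrow\mu(U)/p. \tag{4}$$

It is enough to prove (4) along every nonprincipal ultrafilter on ℕ. Fix one. "Almost all n" will refer to this ultrafilter.

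**Step 1: a group of limiting differences.** Let V_∞ be the R-module of those λ ∈ V that lie in Rφ_n for almost all n. Since V is artinian, 𝔪^jV_∞ is independent of j for j ≥ j₀, and it has finite index in V_∞. Choose a finite set Y of coset representatives.

Choose an open subgroup H₁ ⊂ H₀, normal in G, that fixes every element of Y and satisfies UH₁ = U. Put

$$M_n=\{(z-1)\varphi_n:z\in H_1\},\qquad M=\{\lambda\in V:\lambda\in M_n\text{ for almost all }n\}.$$

Then M ⊂ V_∞. The set M is stable under conjugation by G, and its elements are supported on C. For λ ∈ M_n, choose z_n(λ) ∈ H₁ with (z_n(λ) − 1)φ_n = λ. Its action on Rφ_n does not depend on the choice.

We claim that, for λ ∈ M and λ′ ∈ V_∞,

$$z_n(\lambda)\lambda'=\lambda'\quad\text{for almost all }n. \tag{5}$$

Choose j ≥ j₀ with 𝔪^jλ = 0. Since Ann(φ_n) is two-sided, z_n(λ) acts trivially on 𝔪^jRφ_n. Now λ′ is the sum of an element of Y and an element of 𝔪^jV_∞. The latter lies in 𝔪^jRφ_n for almost all n. This proves (5).

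By (5) and the identity zz′ − 1 = z(z′−1) + (z−1), the set M is an additive group.

**Step 2: a submodule.** Let M′ be the additive span of the elements [w², λ], with w ∈ H₁ and λ ∈ M. By (3), M′ ⊂ M.

Each λ ∈ M can be written as xφ_n for some x ∈ R and some n. Apply Lemma 6 to w² and x, and multiply by φ_n. This shows that M′ is stable under t(h)² for every h ∈ G. Each element of V is killed by an open ideal, so M′ is an A₀-module.

**Step 3: M′ is infinite.** Suppose instead that 𝔪^jM′ = 0 for some j. Let H = H₁², and let e = e(H) be as in Lemma 4. Put

$$S_n^{(i)}=R/\operatorname{Ann}(\mathfrak m^i\varphi_n).$$

The module I_H/𝔪^{j+e}I_H is finite. By Lemma 3, the forms killed by 𝔪^{j+e}I_H therefore lie in finitely many cosets of 𝓔. So for almost all n, the image of H in S_n^{(j+e)} is nonabelian.

The set V[𝔪^{j+2e}] is finite. We can thus fix such an n with two further properties:

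- M_n and M have the same intersection with V[𝔪^{j+2e}];
- z_n(λ)λ = λ for each λ in that intersection.

Apply Lemma 4 to S_n^{(j+e)}. It gives y ∈ H such that the functions λ_w = (z_w − 1)φ_n, for w ∈ H, satisfy

$$\mathfrak m^{j+2e}\lambda_w=0\ \text{ for all }w,\qquad \mathfrak m^{j+e}\lambda_w\neq0\ \text{ for some }w. \tag{6}$$

By the choice of n, we have λ_w ∈ M and z_wλ_w = λ_w. Hence (z_w^p − 1)φ_n = pλ_w = 0. Also, for v ∈ H₁, the element [v², z_w]φ_n = [v², λ_w] lies in M′, so it is killed by 𝔪^j.

Therefore y satisfies the hypotheses of Lemma 4 in the algebra S_n^{(j)} as well. That lemma gives 𝔪^{j+e}λ_w = 0 for all w, contradicting (6).

**Step 4: conclusion.** Let Z ⊂ C be the set of common zeros of M′. By Step 2, M′ vanishes on the A₀-span of Z. Its elements are determined by their restrictions to C. If μ(Z) > 0, Lemma 7 would therefore make M′ finite. So μ(Z) = 0.

Given ε > 0, choose λ₁, …, λ_s ∈ M′ whose common zeros in C have measure less than ε. Put

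$$U_i=\{g\in U:\lambda_1(g)=\dots=\lambda_{i-1}(g)=0,\ \lambda_i(g)\ne0\}.$$

By (5), for almost all n the element z = z_n(λ_i) fixes λ₁, …, λ_s. Then U_i z = U_i, and

$$\varphi_n(gz^b)=\varphi_n(g)+b\lambda_i(g)\qquad(b=0,\dots,p-1).$$

Averaging over b shows that φ_n takes each value on exactly 1/p of U_i. The sets U_i are disjoint and cover U up to measure ε. This proves (4). ∎

**Proof of the Corollary.** Suppose the f_n lie in distinct cosets of 𝓔. Along a subsequence, some component (f_n)_C tends to infinity modulo 𝓔. Then

$$\delta(f_n)\ge\delta((f_n)_C)\longrightarrow(1-1/p)/[G:G^2].$$

For N = 1, the space 𝓕 is stable under f ↦ f_C. For p = 2 this is the decomposition into the 𝓕_i. For odd p, the quadratic twist is the operator (q d/dq)^{(p−1)/2}, which preserves the weight modulo p−1. By Theorem A(2), some class C supports a sequence tending to infinity modulo 𝓔. Its densities converge to the stated constant. ∎

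## 6. Level one modulo 2

Now let p = 2 and N = 1, so that G/G² = (ℤ/8)^×. Nicolas and Serre [NS2, §§4, 7] prove that A = 𝔽₂[[T₃, T₅]]. Thus A₀ = 𝔽₂[[T₃², T₅²]]. They also prove that T_ℓ lies in A₀, T₃A₀^×, T₅A₀^× or T₃T₅A₀ according as ℓ ≡ 1, 3, 5 or 7 mod 8. By continuity the same holds for all values of t.

### The algebra R

Let g = Frob₃ and let c be a complex conjugation. Then t(c) = 0. Put

$$x=t(g),\quad y=t(gc),\quad \xi=x^2,\quad \eta=y^2 .$$

Then A = 𝔽₂[[x, y]] and A₀ = 𝔽₂[[ξ, η]]. Let 𝔪₀ be the maximal ideal of A₀.

Since t ≡ 0 mod 𝔪, the image of G in R is a pro-2 group. It is therefore topologically generated by g and c. We have

$$g^2=xg+1,\qquad c^2=1,\qquad [g,c]=xc+y.$$

So 1, g, gc, c span R over A. They form a basis, since the alternating form t(r s̄) has Pfaffian ξ + η ≠ 0 on them. Write s_c for the coefficient of c in s ∈ R, and put det s = s s̄ ∈ A.

The relations are homogeneous if g, x have degree 3, y has degree 5 and c has degree 7 in (ℤ/8)^×. So R is graded, and an element of G of class i lies in the component R_i. Modulo 𝔪R, such an element equals 1, g, gc or c for i = 1, 3, 5 or 7.

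The subring B = R₁ has A₀-basis

$$1,\qquad u=xg,\qquad v=y\,gc,\qquad w=xy\,c,$$

with products

$$\begin{aligned}&u^2=\xi+\xi u,\quad v^2=\eta+\eta v,\quad w^2=\xi\eta,\quad uv=w+\xi v,\quad vu=w+\eta u,\\ &uw=\xi v,\quad wu=\xi v+\xi w+\xi\eta,\quad vw=\eta u,\quad wv=\eta u+\eta w+\xi\eta .\end{aligned}$$

For s = α + βu + γv + ζw we have t(s) = ξβ + ηγ and

$$\det s=\alpha^2+\alpha\,t(s)+\xi\beta^2+\eta\gamma^2+\xi\eta\,\zeta(\zeta+\beta+\gamma). \tag{7}$$

Put π = [u, v] = ηu + ξv = xy·g[g, c] and θ = xy(ξ+η). Direct calculation gives πR = Rπ, πB = Bπ and

$$\det\pi=xy\,\theta,\qquad t(\pi s)=\theta\,s_c\quad(s\in R). \tag{8}$$

Let H ⊂ B^× be the image of G². It contains g² = 1 + u and (gc)² = 1 + v, which generate the A₀-algebra B. So J_{G²} = πR and I_{G²} = θA.

The subgroups of G fixing ℚ(i) and ℚ(√−2) have images generated by gc, cg and by g, cgc respectively. Since [gc, cg] = x[g, c]c and [g, cgc] = y[g, c], their ideals I_L are x(ξ+η)A and y(ξ+η)A. These intersect in θA.

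Hence **𝓔 is the kernel of θ**, and it is exactly the span of the ℚ(i)-abelian and ℚ(√−2)-abelian forms. These are the kinds of forms studied in [B2], and I claim no novelty for this description.

**Lemma 8.** *H contains every z ∈ 1 + πB with det z = 1.*

*Proof.* Filter B by giving u, v weight 1 and w, ξ, η weight 2. By the table of products, the graded ring is 𝔽₂[U, V]. The elements u, v, w, ξ, η, π have leading terms U, V, UV, U², V² and P = UV(U+V). By the leading term of 1 + X we mean that of X.

By (8), z = 1 + πr has determinant 1 exactly when the w-coefficient of r equals det r. If r has weight n, its w-term then has weight at least 2n + 2. So the leading term of z is a sum of terms

$$mP,\qquad mPU,\qquad mPV, \tag{9}$$

with m a monomial in U² and V². By successive approximation, it suffices to realize each term (9) in the closed group H ∩ (1 + πB).

Commutators in H lie in 1 + πB. The table shows that taking the group commutator with 1 + u or 1 + v acts on leading terms by P∂_V or P∂_U respectively, whenever the result is nonzero.

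The element g⁻²cg²c = 1 + g⁻²(ξ + w) of H has leading term U² + UV. Applying the two operators to V and U² + UV gives P, PU and PV. Furthermore,

$$\begin{aligned}P\partial_V&:\ mP\mapsto U^2mP,\quad mPU\mapsto U^2mPU,\quad mPV\mapsto V^2mPU,\\ P\partial_U&:\ mP\mapsto V^2mP,\quad mPV\mapsto V^2mPV,\quad mPU\mapsto U^2mPV .\end{aligned}$$

Induction on the degree of m gives all the terms (9). ∎

### Proof of Theorem C, parts 1 and 2

Let f ∈ 𝓕_i with θf ≠ 0. Put e_i = xy, y, x, 1 for i = 1, 3, 5, 7. Then s_c ∈ e_iA₀ for all s ∈ R_i.

The form l_f vanishes on the components of A of degree different from i. So l′(b) = l_f(θe_ib) is a nonzero continuous linear form on A₀. Choose a monomial a in ξ, η of maximal degree with l′(a) = 1. Then l′(ab) is the constant term b(0), for every b ∈ A₀.

For r ∈ {1, u, v}, solve ε = a·det(r + εw) for ε ∈ A₀. This is possible because, by (7), the right side is a contraction in ε. If r = u or v, then ε ∈ 𝔪₀.

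By (8), z = 1 + aπ(r + εw) has determinant 1. By Lemma 8 it lies in H. For σ ∈ G of class i, formula (8) gives

$$\varphi_f(z\sigma)-\varphi_f(\sigma)=\text{the constant term of }\big((r+\varepsilon w)\sigma\big)_c/e_i . \tag{10}$$

For i = 3, 5, 7, take r = v, u, 1 respectively. The right side of (10) is then the constant term of (gcσ)_c, (gσ)_c or σ_c. In each case it is 1. So φ_f equals 1 on exactly half of the class, and δ(f) = 1/8.

For i = 1, write

$$\sigma=1+\alpha+\beta u+\gamma v+\zeta w,\qquad\alpha\in\mathfrak m_0 .$$

Reduction modulo 𝔪₀B divides H into cosets indexed by (β(0), γ(0), ζ(0)). All eight triples occur, because of the three elements of H exhibited above. Our elements z preserve each coset, since π ∈ 𝔪₀B.

For r = v, u, 1, the right side of (10) is respectively

$$\beta(0),\qquad\gamma(0),\qquad\zeta(0)+a(0).$$

So φ_f equals 1 on exactly half of each coset, except possibly the coset indexed by (0, 0, a(0)). That coset has measure 1/32 in G. Hence |δ(f) − 1/8| ≤ 1/64.

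Finally, any f ∈ 𝓕 ∖ 𝓔 has a component f_C outside 𝓔. So δ(f) ≥ 7/64. ∎

### Proof of Theorem C, part 3

Let f = Δ⁴⁹. By [NS1, §3],

$$\begin{aligned}T_3\Delta^n&=\Delta\,T_3\Delta^{n-3}+\Delta^4\,T_3\Delta^{n-4},\\ T_5\Delta^n&=\Delta^2\,T_5\Delta^{n-2}+\Delta^4\,T_5\Delta^{n-4}+\Delta\,T_5\Delta^{n-5}+\Delta^6\,T_5\Delta^{n-6}.\end{aligned}$$

For ℓ = 3, 5, the initial values are T_ℓΔⁿ = 0 for 0 ≤ n < ℓ and T_ℓΔ^ℓ = Δ. These recurrences give

$$\begin{aligned}T_3&:\ \Delta^{49}\mapsto\Delta^{27}+\Delta^{19}\mapsto\Delta^{25}\mapsto\Delta^{19}+\Delta^{11}\mapsto\Delta^{17}\mapsto0,\\ T_3&:\ \Delta^{33}\mapsto\Delta^{11}\mapsto\Delta^{9}\mapsto\Delta^3\mapsto\Delta\mapsto0,\\ T_5&:\ \Delta^{49}\mapsto\Delta^{37}\mapsto\Delta^{33}+\Delta^9\mapsto0 .\end{aligned}$$

We have ξ = T₃², and η ∈ T₅²(1 + 𝔪₀²) because y ∈ T₅A₀^×. Therefore the ideal (ξ³, η²) kills f, and

$$l_f(\xi^2)=0,\qquad l_f(\xi\eta)=l_f(\xi^2\eta)=1 .$$

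It follows that l′(b) = l_f(ξη(ξ+η)b) = b(0). So f ∉ 𝓔 and a = 1. The only coset left to examine is the one with β(0) = γ(0) = 0 and ζ(0) = 1.

Let σ lie in that coset, and put τ = t(σ) = ξβ + ηγ. By (7), the condition det σ = 1 reads

$$(1+\alpha)\tau=\alpha^2+\xi\beta^2+\eta\gamma^2+\xi\eta\,\zeta(\zeta+\beta+\gamma).$$

Write a subscript ij for the coefficient of ξ^iη^j. Comparing the coefficients of ξ², ξη and ξ²η gives

$$\tau_{20}=\beta_{10}=\alpha_{10},\qquad\tau_{11}=1,\qquad\tau_{21}+\alpha_{10}\tau_{11}+\alpha_{01}\tau_{20}=\beta_{10}.$$

Thus τ₂₁ = α₁₀α₀₁, and

$$\varphi_f(\sigma)=\tau_{11}+\tau_{21}=1+\alpha_{10}\alpha_{01}.$$

Multiplication by g⁴ = 1 + ξ + ξu or by (gc)⁴ = 1 + η + ηv preserves the coset. It adds ξ or η respectively to α modulo 𝔪₀². So (α₁₀, α₀₁) is uniformly distributed, and φ_f equals 1 on three quarters of the coset. Hence

$$\delta(\Delta^{49})=\frac1{32}\Big(7\cdot\frac12+\frac34\Big)=\frac{17}{128}.\qquad∎$$

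### Proof of Theorem C, part 4

By [NS1, §4.1 and Théorème 5.1], the forms Δⁿ with odd n ≤ X are killed by 𝔪^h, where h = ⌈(3/2)√X⌉. The exceptional forms killed by 𝔪^h are dual to A/(θ, 𝔪^h). This ring has dimension at most 4h over 𝔽₂, because θ has degree 4. The Δⁿ are linearly independent, so at most 4h of them are exceptional.

By Theorem B, the Δⁿ with |δ(Δⁿ) − 1/8| > ε lie in finitely many cosets of 𝓔. Those with n ≤ X therefore span a space of dimension at most 4h + O_ε(1). ∎
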